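\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\bB}{\mathbf B}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathsf A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Stochastic flows for nonlinear Schr\"odinger equations with nonlinear multiplicative noise}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
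\end{center}
\bigskip

\begin{quote}
{\small{\bf Abstract.}
We prove that the nonlinear Schr\"odinger equation on $\R^d$, $d\le3$, driven by a nonlinear multiplicative Wiener noise, generates a continuous local stochastic flow on the energy space. Outside a single null set, the equation is solved for all initial data and all initial times, without loss of derivatives. The drift and the noise may have any energy-subcritical growth, and the noise need not be conservative or commutative. As an application, Wong--Zakai approximations converge almost surely for all data at once. We also show that the result depends on the geometry: on the circle, the equation with cubic noise has no continuous flow.}
\end{quote}

\section{Introduction}

This paper deals with the stochastic nonlinear Schr\"odinger equation
\begin{equation}\label{eq}
 du=i\Delta u\,dt+F(x,u)\,dt+\sum_{k\ge1}G_k(x,u)\,dB^k,\qquad u(s)=u_0\in H^1(\R^d).
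\end{equation}
The unknown $u$ is complex valued and the integrals are in the It\^o sense. The noise is $B^k=\lambda_k\beta_k$, where $\lambda_k\in\R$ and the $\beta_k$ are independent real $(\mathcal F_t)$-Brownian motions. The filtration satisfies the usual conditions.

The main model is the equation with a fluctuating nonlinearity,
\begin{equation}\label{model}
 du=i\big(\Delta u+\lambda|u|^{p-1}u\big)dt+i|u|^{\frac{q-1}2}u\circ dW,\qquad W=\sum_k e_k(x)B^k,
\end{equation}
with real $e_k$. For $q=1$ the noise is a random potential. For $q=5$ it describes an optical fibre whose Kerr coefficient varies rapidly and randomly; see \cite{SW26} and its references.

The It\^o theory of these equations is well developed. Linear noise was treated in \cite{BD99,BD03}, and nonlinear noise in \cite{BM14,H18} by stochastic Strichartz estimates. Recently, Sauerbrey and van Winden \cite{SW26} obtained local well-posedness in $H^1$ for all energy-subcritical $p$ and $q$. In these results the solution is defined outside a null set which depends on $u_0$.

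It is a different question whether one null set serves for all $u_0$, with continuous dependence on $u_0$. This property, the existence of a \emph{stochastic flow}, is the starting point of the theory of random dynamical systems \cite{A98}. In finite dimensions it follows from Kolmogorov's continuity criterion. That criterion is not available in infinite dimensions, and the question is a long-standing one for stochastic partial differential equations; see \cite{F95,MZZ08,HN22}. For many parabolic equations it has been answered by rough path methods \cite{GT10,HN22}, which use the smoothing of the semigroup.

For Schr\"odinger equations, flows are known when the noise is linear and asymptotically flat in space. Barbu, R\"ockner and Zhang \cite{BRZ14,BRZ16} remove such a noise by an exponential rescaling, and absorb the resulting first order terms by the local smoothing effect. Zhang \cite{Z22} proved the corresponding pathwise Strichartz and local smoothing estimates for general dispersive operators. More recently, Chapouto, Li and Oh \cite{CLO26} combined controlled paths with the Fourier restriction norm method to solve the periodic wave equation pathwise. Modulated equations are treated in \cite{CGLLO26}, and both papers announce work on Schr\"odinger equations. The noise in \cite{CLO26,CGLLO26} is again linear in $u$.

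For nonlinear noise the rescaling leads, at best, to a quasilinear equation. Standard rough integration does not apply either, because $t\mapsto e^{it\Delta}u_0$ is in general not H\"older continuous in $H^1$. To our knowledge, the existence of a flow on the energy space has remained open in this case.

Here we construct such a flow, up to the blow-up time, in dimensions $d\le3$. We then prove an almost sure Wong--Zakai theorem which holds for all data simultaneously. Finally, we show that the flow ceases to exist when $\R$ is replaced by the circle, although the It\^o theory is unaffected.

\medskip
{\bf Notations.}
We write $S(t)=e^{it\Delta}$, $\la x\ra=(1+|x|^2)^{1/2}$ and $\la f,g\ra={\rm Re}\int f\bar g\,dx$. The norms of $L^2(\R^d)$ and $L^2(\R^{1+d})$ are $|\cdot|_2$ and $\|\cdot\|$, and $L^qE=L^q(\R_t;E)$. Functions defined on a time interval are extended by zero. Derivatives in $z\in\mathbb C$ are real derivatives. For $\zeta=(h,y)\in\R^{1+d}$ we set $\delta_\zeta f=f(\cdot+\zeta)-f$ and $\delta_h=\delta_{(h,0)}$.

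The $P_N$, $N=1,2,4,\dots$, are Littlewood--Paley projections. A function \emph{has frequency $N$} if its spatial Fourier transform is supported in $N/2\le|\xi|\le2N$ (in $|\xi|\le2$ if $N=1$). The function
\[
 \varpi(h)=h^{1/2}\log(e^2/h),\qquad \varpi(0)=0,
\]
is increasing on $[0,1]$. Repeated indices $k,l$ are summed.

\section{Formulation of the main results}

We make the following assumptions.
\begin{enumerate}
\item[(A0)] $1\le d\le3$ and $\sum_k|\lambda_k|<\infty$. We fix $\vartheta\in(0,1]$ and $\kappa\in(1,\infty)$, with $\kappa<2$ if $d=3$.
\item[(A1)] {\it Drift.} $F(x,0)=0$, the derivatives $D_zF$ and $\nabla_xD_zF$ are continuous, and
\[
 |D_zF|+|\nabla_xD_zF|\le C\la z\ra^{2\kappa}.
\]
\item[(A2)] {\it Noise.} $G_k(x,0)=0$, and $\partial_x^\alpha D_z^jG_k$ is continuous for $|\alpha|\le2$, $j\le2$. With $m=\min\{1,\la x\ra^{-1}+|z|\}$, and uniformly in $k$ and $|\alpha|\le 2$,
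\begin{gather*}
 |\partial_x^\alpha D_zG_k|\le Cm^2\la z\ra^{\kappa},\qquad |\partial_x^\alpha D_z^2G_k|\le Cm\la z\ra^{\kappa-1},\\
 |\partial_x^\alpha D_z^2G_k(x,z)-\partial_x^\alpha D_z^2G_k(x,z')|\le C(\la z\ra+\la z'\ra)^{\kappa-1}\min\{1,|z-z'|\}^\vartheta .
\end{gather*}
\end{enumerate}

\begin{remark}
The restriction on $\kappa$ is energy-subcriticality, the growth condition of the It\^o theory in \cite{SW26}. For smooth $G_k$, the factor $m$ only asks that the linear and quadratic Taylor coefficients at $z=0$ decay in $x$. The Stratonovich correction $\frac12\sum_k\lambda_k^2D_zG_k\,G_k$ satisfies (A1), so Stratonovich equations are included.
\end{remark}

\begin{example}\label{ex}
Equation \eqref{model} is covered if $1\le p<1+4/(d-2)_+$, $3<q<1+4/(d-2)_+$, and the $e_k$ are bounded in $C^2$. If $q<5$ we also require $|\partial^\alpha e_k|\le C\la x\ra^{-2}$ for $|\alpha|\le2$. In particular, the noise $i|u|^2u\circ d\beta$ is allowed for $d\le2$. The saturated noise $i|u|^2(1+|u|^2)^{-1}u\circ d\beta$ is allowed for $d\le3$.
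\end{example}

We now isolate the properties of the Brownian path that will be used. A \emph{driver} $\bB$ consists of continuous real functions $B^k_{s,t}=B^k_t-B^k_s$ and $\BB^{lk}_{s,t}$, $0\le s\le t$, which satisfy Chen's relation
\begin{equation}\label{chen}
 \BB^{lk}_{r,t}=\BB^{lk}_{r,s}+\BB^{lk}_{s,t}+B^l_{r,s}B^k_{s,t}
\end{equation}
and, for each $T_*<\infty$, the bound $K:=\sum_kK_k+\sum_{k,l}K_{lk}<\infty$. Here
\begin{equation}\label{K}
 K_k=\sup\frac{\big|\int_s^te^{i\omega r}dB^k_r\big|}{(t-s)^{1/2}\log\big(\frac{e^2}{t-s}+|\omega|\big)},\qquad
 K_{lk}=\sup\frac{|\BB^{lk}_{s,t}|}{\varpi(t-s)^2}.
\end{equation}
The suprema are over $\omega\in\R$ and $0\le s<t\le T_*+2$ with $t-s\le1$. The integral is defined by integration by parts. Taking $\omega=0$ gives $|B^k_{s,t}|\le K_k\varpi(t-s)$.

We write $\bB_n\to\bB$ if, for each $T_*$, the numbers $K(\bB_n)$ are bounded and
\[
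 \sum_k\sup|B^k_{n;s,t}-B^k_{s,t}|+\sum_{k,l}\sup|\BB^{lk}_{n;s,t}-\BB^{lk}_{s,t}|\to0,
\]
with suprema over the same $s,t$. By Lemma \ref{lem:BM}, our noise, together with the It\^o integrals $\BB^{lk}_{s,t}=\int_s^tB^l_{s,r}dB^k_r$, is almost surely a driver.

Let $J=[t_0,t_0+T]\subset[0,T_*]$ with $T\le1$. Let $\sigma,\gamma>0$ be small numbers, to be fixed below in terms of $d,\kappa,\vartheta$. For $w$ and $w'=(w'_l)$ defined on $J$, put
\[
 R^w_h(t)=S(-h)w(t+h)-w(t)-w'_l(t)B^l_{t,t+h}\quad\text{if }t,t+h\in J,
\]
and $R^w_h(t)=0$ otherwise. The Banach space $\D^0=\D^0(J)$ of \emph{controlled waves} has the norm
\[
 \|(w,w')\|_{\D^0}=\|w\|_{L^\infty L^2}+\sup_l\|w'_l\|_{H^\sigma(\R^{1+d})}+\sup_{0<h\le T}h^{-\frac12-\gamma}\|R^w_h\|.
\]
The space $\D^1$ consists of the pairs which lie in $\D^0$ together with their spatial gradients. For $(u,u')\in\D^1$ we shall prove that the limit
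\begin{equation}\label{I}
 \mathcal I(u,u')(t)=\lim_{h=2^{-n}\to0}\frac1h\int_{t_0}^tS(t-r)\Big(G_k(x,u)B^k_{r,r+h}+D_zG_k(x,u)u'_l\,\BB^{lk}_{r,r+h}\Big)dr
\end{equation}
exists in $C(J;H^1)$.

\begin{definition}
A function $u\in C([s,t];H^1)$ is a \emph{pathwise solution} of \eqref{eq} if $[s,t]$ is a finite union of intervals $J$ on each of which $(u,(G_l(x,u))_l)\in\D^1(J)$ and
\[
 u=S(\cdot-t_0)u(t_0)+\int_{t_0}^\cdot S(\cdot-r)F(x,u)\,dr+\mathcal I\big(u,(G_l(x,u))_l\big).
\]
\end{definition}

Our main result reads as follows.

\begin{theorem}\label{thm:main}
Assume (A0)--(A2). There is an event of probability one on which the following statements hold.

$(i)$ For every $s\ge0$ and $u_0\in H^1$, equation \eqref{eq} has a unique maximal pathwise solution $\varphi_{s,t}(u_0)$, $s\le t<\tau(s,u_0)$. If $\tau(s,u_0)<\infty$, then $|\varphi_{s,t}(u_0)|_{H^1}\to\infty$ as $t\uparrow\tau(s,u_0)$.

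$(ii)$ The function $\tau$ is lower semicontinuous, and $(s,t,u_0)\mapsto\varphi_{s,t}(u_0)\in H^1$ is continuous on its domain. Moreover,
\[
 \varphi_{s,t}(\varphi_{r,s}(u_0))=\varphi_{r,t}(u_0),\qquad r\le s\le t<\tau(r,u_0).
\]

$(iii)$ For all $R,T_*<\infty$ there is a random $T>0$ with the following property. If $|u_0|_{H^1},|\tilde u_0|_{H^1}\le R$ and $s\le t\le\min\{s+T,T_*\}$, then both solutions exist at time $t$, and
\[
 |\varphi_{s,t}(u_0)|_{H^1}\le C(d)R,\qquad |\varphi_{s,t}(u_0)-\varphi_{s,t}(\tilde u_0)|_2\le2|u_0-\tilde u_0|_2 .
\]

Furthermore, let $u_0$ be an $\mathcal F_s$-measurable $H^1$-valued random variable. Then $\varphi_{s,\cdot}(u_0)$ is the maximal mild It\^o solution of \eqref{eq}, and this solution is unique among adapted processes with continuous paths in $H^1$.
\end{theorem}

Theorem \ref{thm:main} will be deduced from a deterministic statement.

\begin{theorem}\label{thm:det}
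Assume (A0)--(A2). Statements $(i)$--$(iii)$ hold for every driver $\bB$, with $T$ depending on $\bB$ only through $K$. Suppose that $\bB_n\to\bB$, $u_{0,n}\to u_0$ in $H^1$, and $s\le t<\tau(s,u_0)$. Then, for large $n$, the solution with data $(u_{0,n},\bB_n)$ exists on $[s,t]$, and it converges to $\varphi_{s,\cdot}(u_0)$ in $C([s,t];H^1)$.
\end{theorem}

\begin{remark}
The map $\varphi_{s,s+t}$ is a fixed function of the driver shifted by $s$, so $(ii)$ is the cocycle property. The flow is local, as it must be, since focusing equations are included. We do not prove that all data are global simultaneously when each datum is almost surely global. That implication can fail even in finite dimensions \cite{LS11}; see Corollary \ref{cor:generic} for what we obtain. Dimensions $d\ge4$ and pure powers with $1<q\le3$ are not covered.
\end{remark}

Let us describe the proof. By duality, one has to estimate
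\[
 \int\la a(t)w(t),v(t)\ra\,dB_t,
\]
where $w,v$ are waves in $L^2$ and $a=D_zG(x,u)$ is a real-linear coefficient built from a wave $u$ in $H^1$. As in \cite{BRZ14,Z22}, we pay for the roughness of the noise by local smoothing. Two further points are needed.

First, the solution itself can serve as the smoothing weight: for $d\le3$, the bilinear Strichartz estimate shows that $|u|$ is almost as good as $\la x\ra^{-1}$. This gives $a$ slightly more than half a derivative in time, modulo a controlled term.

Second, local smoothing alone is not enough. The antilinear part of $a$ couples waves of frequency $N$ to the noise at time scale $N^{-2}$. There the noise has size at least $N$, and smoothing gains only $N^{-1}$. We break this tie by freezing $a$ on boxes slightly larger than the parabolic scale. On such boxes the bound \eqref{K}, which is uniform in $\omega$, yields a power gain.

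The remaining tools are known. Controlled paths are due to Gubinelli \cite{G04}; see \cite{FS22} for their Besov theory and \cite{CLO26} for their use with restriction norms. The regularization \eqref{I} is of Russo--Vallois type \cite{RV93,GORT21}. Our test functions are the atoms of Koch and Tataru \cite{KT05}, and the fixed point argument uses Kato's two norms \cite{K87}.

The paper is organized as follows. Section 3 collects the estimates for waves and coefficients, and Section 4 proves the oscillation estimate. Theorems \ref{thm:main} and \ref{thm:det} are proved in Section 5. Section 6 contains the applications and the counterexample on the circle. The bounds on Brownian motion are proved in the Appendix.

\section{Preliminaries}

From now on, $c$ denotes positive exponents which depend only on $d,\kappa,\vartheta$, and never on $\gamma$. The constants $C$ may depend on $K$ and on upper bounds for the norms of $U$ and $f$ in the statements below. They do not depend on $J$, $k$ or $l$.

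Set $\|w\|_b=\|S(-t)w(t)\|_{H^b(\R;L^2)}$, and let $\X$ be the space with norm
\[
 \|w\|_\X=\|w\|_{L^\infty L^2}+\|w\|+\sup_{0<h\le1}\varpi(h)^{-1}\|S(-h)w(\cdot+h)-w\|.
\]
Let $\X^1=\{w:w,\nabla w\in\X\}$. These norms are invariant under space-time translations, and a spatial Fourier multiplier acts with norm at most the supremum of its symbol. We have $\|w\|_b\le C_b\|w\|_\X$ for every $b<\frac12$, and $\|w\|_\X\le C\|(w,w')\|_{\D^0}$.

We use the Strichartz estimates and the following two estimates for free waves $\phi,\phi'$ of frequencies $N,N'$:
\begin{align}
 \|\la x\ra^{-1}S(t)\phi\|&\le CN^{-1/2}|\phi|_2, &&N\ge2,\label{ls}\\
 \|S(t)\phi'\cdot S(t)\phi\|&\le CN'^{\frac{d-1}2}N^{-1/2}|\phi'|_2|\phi|_2, &&N'\le N/8.\label{bil}
\end{align}
See \cite{KPV91} for \eqref{ls}, and \cite{B98} and \cite[Section 4]{KV13} for \eqref{bil}. All of them transfer to the norms $\|\cdot\|_b$ with $b>\frac12$ \cite[Section 2.6]{T06}. Localizing to unit time intervals and interpolating with $b=0$, we get
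\begin{equation}\label{str}
 \|w\|_{L^qL^r}\le C\|w\|_b\qquad\text{if }2\le q,r<\infty,\quad \frac2q+\frac3r>\frac32,
\end{equation}
provided $b<\frac12$ is close enough to $\frac12$.

\begin{lemma}\label{lem:smooth}
Let $U\in\X^1$ (possibly vector valued) and $\varrho=\la x\ra^{-1}+|U|$. If $w$ has frequency $N$, then $\|\varrho w\|\le C_\ve N^{-\frac12+\ve}\|w\|_\X$ for every $\ve>0$.
\end{lemma}

{\bf Proof.}
For the weight $\la x\ra^{-1}$, interpolate \eqref{ls} with the trivial bound at $b=0$.

For $N'\le N/8$, the bilinear map $(U,w)\mapsto P_{N'}U\cdot w$ into $L^2$ has norm at most $CN'N^{-1/2}$ when $b>\frac12$. When $b=\frac14$ its norm is at most $CN'^{3/2}$, by Bernstein's inequality and $H^{1/4}(\R)\subset L^4$. Interpolation gives
\[
 \|P_{N'}U\cdot w\|\le C_\ve N^{-\frac12+\ve}\|U\|_{\X^1}\|w\|_\X,
\]
and there are $O(\log N)$ such terms.

By \eqref{str} with $q=4$ and $r$ close to $3$, and by Bernstein's inequality, $\|w\|_{L^4L^4}\le C_\ve N^{\frac14+\ve}\|w\|_\X$. So the terms with $N'>N/8$ are bounded by $C_\ve N'^{-\frac34+\ve}N^{\frac14+\ve}\|w\|_\X$, and we sum over $N'$. \hfill$\square$

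\medskip
The next lemma is where subcriticality enters.

\begin{lemma}\label{lem:weight}
There are $r_0\in(3,6)$, $b\in(0,\frac12)$ and $\theta\in(0,1)$, depending only on $d,\kappa,\vartheta$, with the following property. Let $U\in L^\infty H^1$, $f\in L^2L^{r_0}$ and
\begin{equation}\label{g}
 g=\la U\ra^{2\kappa}+\la U\ra^{\kappa-1}|f|.
\end{equation}
Then $\|w\|_{L^3L^3}\le C\|w\|_b$ and, for every measurable $0\le\chi\le1$,
\begin{equation}\label{holder}
 \iint g\chi^\vartheta|w|^2\le C\|w\|_b^{2-2\theta}\|\chi w\|^{2\theta}.
\end{equation}
\end{lemma}

{\bf Proof.}
Put $V=|U|1_{|U|\ge1}$. By (A0) and Sobolev's embedding, $V^{2\kappa}\in L^\infty L^{p_1}$ and $V^{\kappa-1}\in L^\infty L^{p_2}$ for some $p_1>\frac32$ and $p_2>6$. Choose $r_0\in(3,6)$ with $\frac1{p_2}+\frac1{r_0}<\frac13$. Then
\[
 g\le C\big(1+V^{2\kappa}+|f|+V^{\kappa-1}|f|\big),
\]
and each of the four terms lies in a space $L^qL^r$ with $\frac2q+\frac3r<2$. The same holds for their powers $\frac1{1-\theta}$, if $\theta\le\vartheta/2$ is small. H\"older's inequality and \eqref{str} then give $\iint g^{\frac1{1-\theta}}|w|^2\le C\|w\|_b^2$ for $b$ close to $\frac12$. Since $\chi^{\vartheta/\theta}\le\chi^2$, one more application of H\"older's inequality proves \eqref{holder}. \hfill$\square$

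\medskip
We fix this $b$ and call a function of the form \eqref{g} a \emph{weight}. Both $\X$ and $L^2H^1$ embed in $L^2L^{r_0}$. Define
\[
 [f]=\sup_{\|w\|_b\le1}\iint|f||w|^2,\qquad \|f\|_*=\sup_{\|v\|_b\le1}\iint|f||v|.
\]
By the Cauchy--Schwarz inequality, $\|fw\|_*\le[f]\,\|w\|_b$.

Let $g$ be a weight, let $U\in\X^1$, and write $m=\min\{1,\la x\ra^{-1}+|U|\}$. We shall use the following consequences of Lemmas \ref{lem:smooth} and \ref{lem:weight}:
\begin{align}
 &[g]\le C,\qquad \big[g\min\{1,|e|\}^\vartheta\big]\le C\|e\|^c\quad\text{for }e\in L^2(\R^{1+d}),\label{G1}\\
 &\iint gm|w|^2\le CN^{-c}\|w\|_\X^2\quad\text{if $w$ has frequency }N,\label{G2}\\
 &\iint gm\big(|\delta_\zeta w|^2+|(S(h)-1)w|^2\big)\le C|\zeta|^c\|w\|_\X^2\quad\text{for }\zeta=(h,y),\ |\zeta|\le1.\label{G3}
\end{align}
For \eqref{G1}, use $\|\chi w\|\le\|\chi\|_{L^6L^6}\|w\|_{L^3L^3}\le C\|\chi\|^{1/3}\|w\|_b$. For \eqref{G2} and \eqref{G3}, take $\chi=m$ in \eqref{holder}. In the latter case, Lemma \ref{lem:smooth} gives
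\[
 \|m(S(h)-1)w\|\le C\sum_NN^{-1/3}\min\{1,|h|N^2\}\|w\|_\X\le C|h|^{1/6}\|w\|_\X .
\]
Spatial differences are treated in the same way, and the definition of $\X$ gives $\|w(\cdot+h)-S(h)w\|\le\varpi(|h|)\|w\|_\X$.

By interpolation, there is $\eta>0$ such that
\begin{equation}\label{interp}
 \|w\|_b\le C\|w\|^{2\eta}\|w\|_\X^{1-2\eta}.
\end{equation}
An \emph{$H$-atom}, $0<H\le1$, is a function $v=\sum_I1_I(t)S(t)\phi_I$ with $\sum_I|\phi_I|_2^2\le1$. Here $I$ runs over finitely many non-overlapping subintervals of $J$ of length at most $H$. Clearly $\|v\|\le H^{1/2}$ and $\|S(-h)v(\cdot+h)-v\|\le2h^{1/2}$. Hence
\begin{equation}\label{atom}
 \|v\|_\X\le C,\qquad \|v\|_b\le CH^\eta .
\end{equation}

We also use a simple averaging fact. Suppose that $\sum_I|E(I)|_2^2\le A^2$ for all families of non-overlapping intervals $I\subset J$ of length $H$. Integrating over the shifts of a grid of mesh $H$ gives
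\begin{equation}\label{avg}
 \int_{t,t+H\in J}|E([t,t+H])|_2^2\,dt\le HA^2 .
\end{equation}

Testing against atoms shows that
\begin{equation}\label{duh0}
 \sum_I\Big|\int_IS(-r)f(r)\,dr\Big|_2^2\le CH^{2\eta}\|f\|_*^2,
\end{equation}
where the integrals are defined by duality. We shall have $2\gamma\le\eta$. Then \eqref{avg} and \eqref{duh0} show that $\mathcal Jf=\int_{t_0}^\cdot S(\cdot-r)f(r)\,dr$ belongs to $C(J;L^2)$ and
\begin{equation}\label{duh}
 \|(\mathcal Jf,0)\|_{\D^0}\le CT^\gamma\|f\|_* .
\end{equation}

We turn to the coefficients. For $Z=(z_1,z_2)\in\mathbb C^2$ and $|\alpha|\le1$, let
\begin{equation}\label{A}
 \A_k(x,Z)=\int_0^1\partial_x^\alpha D_zG_k\big(x,(1-\rho)z_1+\rho z_2\big)\,d\rho .
\end{equation}
This is a real-linear map on $\mathbb C$. The functions $\A_k$ and $\nabla_x\A_k$ obey the first bound in (A2), and $D_Z\A_k$ obeys the other two, with $Z$ in place of $z$. In the next two lemmas we drop the index $k$.

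\begin{lemma}\label{lem:a}
Let $U\in\X^1$ be $\mathbb C^2$-valued and $a=\A(x,U)$. Then $|a|+|a|^2\le Cgm$ for a weight $g$. If $w$ has frequency $N$, $\|w\|_\X,\|v\|_\X\le1$, and $\zeta=(h,y)$ with $|h|\le1$, then
\begin{align}
 \iint|a||w|^2&\le C_\ve N^{-1+\ve}\quad\text{for every }\ve>0,\label{a1}\\
 \|aw\|\le CN^{-c},\qquad \iint|\delta_\zeta a||w||v|&\le C(\varpi(|h|)+|y|)N^{-c}.\label{a2}
\end{align}
Moreover, there is $\sigma\in(0,\frac18)$, depending only on $d,\kappa,\vartheta$, such that for $|\zeta|\le1$ and all $w\in\X$,
\begin{equation}\label{a3}
 \big[|\delta_\zeta a|^2\big]\le C|\zeta|^c,\qquad \|aw\|_{H^{2\sigma}(\R^{1+d})}\le C\|w\|_\X .
\end{equation}
\end{lemma}

{\bf Proof.}
The pointwise bound follows from $|a|\le Cm^2\la U\ra^\kappa$. If $d=3$, then $\kappa<2$ gives $|a|\le C\varrho^2$. If $d\le2$, then $|a|\le CN^\ve\varrho^2+C_\ve N^{-1}V^{\kappa(1+1/\ve)}$, and the last power of $V$ is bounded in $L^3L^3$. In both cases \eqref{a1} follows from Lemma \ref{lem:smooth}.

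The first bound in \eqref{a2} follows from \eqref{G2}. So does the second when $|y|>1$, by translation invariance. Let $|y|\le1$ and $\bar U=(U,U(\cdot+\zeta))$, and let $\bar m$ be the function $m$ associated with $\bar U$. Then
\[
 |\delta_\zeta a|\le C\bar m\big(\la\bar U\ra^\kappa|y|+\la\bar U\ra^{\kappa-1}|\delta_\zeta U|\big).
\]
The multipliers $(e^{iy\xi}-1)/|y|$ and $(e^{-ih|\xi|^2}-1)/|h|^{1/2}$ map $\X^1$ to $\X$ with bounded norms. Also $U(\cdot+h)-S(h)U$ is $O(\varpi(|h|))$ in $L^2H^1$. Therefore
\begin{equation}\label{dU}
 \|\delta_\zeta U\|+\|\delta_\zeta U\|_{L^2L^{r_0}}\le C(\varpi(|h|)+|y|).
\end{equation}
Thus $|\delta_\zeta a|\le C(\varpi(|h|)+|y|)g\bar m$ for a weight $g$, and \eqref{G2} gives \eqref{a2}.

Finally, $|\delta_\zeta a|^2\le C\la\bar U\ra^{2\kappa}(|y|+\min\{1,|\delta_\zeta U|\})$. So the first bound in \eqref{a3} follows from \eqref{G1} and \eqref{dU}. Together with \eqref{G3}, it gives $\|\delta_\zeta(aw)\|\le C|\zeta|^c\|w\|_\X$. This proves the second bound when $2\sigma<c$. \hfill$\square$

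\medskip
We fix this $\sigma$. The next lemma says that $a$ is controlled by $B$ in the norm $[\,\cdot\,]$.

\begin{lemma}\label{lem:control}
Let $(U,U')\in\D^1$, $a=\A(x,U)$ and $a'_l=D_Z\A(x,U)U'_l$. Put
\[
 \rho_h=\big(\delta_ha-a'_lB^l_{t,t+h}\big)1_{t,t+h\in J}.
\]
Then $|a'_l|\le Cg_lm$ for weights $g_l$ with uniformly bounded norms, and for $0<h\le1$,
\[
 [\delta_ha'_l]\le Ch^c,\qquad [\rho_h]\le C\big(h^{\frac12+c}+h^{\frac12+\gamma}\big).
\]
\end{lemma}

{\bf Proof.}
The first assertion holds with $f=U'_l\in L^2H^1$ in \eqref{g}. With $\bar U=(U,U(\cdot+h))$,
\[
 |\delta_ha'_l|\le C\la\bar U\ra^{\kappa-1}\big(|\delta_hU'_l|+|U'_l|\min\{1,|\delta_hU|\}^\vartheta\big).
\]
Since $\|\delta_hU'_l\|_{L^2H^1}\le Ch^\sigma$, the second assertion follows from \eqref{G1} and \eqref{dU}.

For $t,t+h\in J$, Taylor's formula gives
\[
 \rho_h=D_Z\A(x,U)\Big((S(h)-1)U+(S(h)-1)U'_l\,B^l_{t,t+h}+S(h)R^U_h\Big)+e_h,
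\]
where $|e_h|\le C\la\bar U\ra^{\kappa-1}|\delta_hU|\min\{1,|\delta_hU|\}^\vartheta$. By \eqref{G1} and \eqref{dU}, $[e_h]\le C\varpi(h)h^c$. The second and third terms in the bracket are $O(\varpi(h)h^{\sigma/2})$ and $O(h^{\frac12+\gamma})$ in $L^2H^1$. By $[g]\le C$, their contributions to $[\rho_h]$ obey the same bounds.

It remains to treat the first term. The function $f=h^{-1/2}(S(h)-1)U$ is bounded in $\X$, and by Lemma \ref{lem:smooth},
\[
 \|mf\|\le C\sum_NN^{-1/3}\min\{Nh^{1/2},(Nh^{1/2})^{-1}\}\le Ch^{1/6}.
\]
Since $m|f|\le(1+|f|)\min\{1,m|f|\}$, we have
\[
 |D_Z\A(x,U)f|\le C\la U\ra^{\kappa-1}(1+|f|)\min\{1,m|f|\}.
\]
By \eqref{G1}, the first term contributes at most $Ch^{\frac12+c}$. \hfill$\square$

\section{The oscillation estimate}

This is the only place where \eqref{K} is used with $\omega\ne0$.

\begin{proposition}\label{prop:osc}
Let $a$ be as in Lemma \ref{lem:a}. Let $w,v$ vanish for $t\notin J$, with $\|w\|_\X,\|v\|_\X\le1$. Let $0<h\le\frac12$ and $n(t)=h^{-1}B^k_{t+h,t+2h}$. Then
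\begin{equation}\label{osc}
 \Big|\int n(t)\big(\la aS(h)w,S(h)v\ra-\la aw,v\ra\big)(t)\,dt\Big|\le CK_kh^c .
\end{equation}
\end{proposition}

{\bf Proof.}
Put $M=h^{-1/2}$, so that $|n|\le CK_kM\log M$. We may assume that $M$ is large. Let $c_0\in(0,1)$ be an exponent for which \eqref{a2} holds, and set $\nu=c_0/10$ and $\ve=\nu/4$.

Decompose $w$ and $v$ into pieces $w_1=P_{N_1}w$ and $v_2=P_{N_2}v$, and let $N=\max\{N_1,N_2\}$. The corresponding difference in \eqref{osc} equals
\begin{equation}\label{diff}
 \la a(S(h)-1)w_1,S(h)v_2\ra+\la aw_1,(S(h)-1)v_2\ra .
\end{equation}
On these pieces $S(h)-1$ has norm at most $C\min\{1,N^2/M^2\}$ in $\X$.

\smallskip
{\it Step 1. Separated frequencies.}
Suppose that $\min\{N_1,N_2\}\le N/8$. Then only frequencies $|\xi|\ge N/4$ of $a$ contribute. We may therefore replace $a$ by $a-\Psi_N*a$, where $\Psi_N=N^d\Psi(N\cdot)$, $\int\Psi=1$, and $\widehat\Psi\in C_c^\infty(\{|\xi|<\frac14\})$. By \eqref{a2}, the $L^1_t$ norm of \eqref{diff} is at most $CN^{-1-c_0}\min\{1,N^2/M^2\}$. The sum over $N_1,N_2$ is $O(M^{-1-c_0}\log M)$, which suffices.

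\smallskip
{\it Step 2. Comparable frequencies away from $M$.}
If $\min\{N_1,N_2\}\ge N/4$, then \eqref{a1} bounds the $L^1_t$ norm of \eqref{diff} by $CN^{-1+\ve}\min\{1,N^2/M^2\}$. The sum over $N\notin[M^{1-\nu},M^{1+\nu}]$ is $O(M^{-1-\nu/2})$, which also suffices.

\smallskip
There remain $O(\log M)$ pairs. For these we estimate the two terms in \eqref{osc} separately. It is enough to prove that
\begin{equation}\label{goal}
 \Big|\int n(t)\Phi(t)\,dt\Big|\le CK_kM^{-c},\qquad \Phi=\la aw,v\ra,
\end{equation}
when $w,v$ have frequencies in $[N/4,N]$ and $M^{1-\nu}\le N\le M^{1+\nu}$.

\smallskip
{\it Step 3. Freezing the coefficient.}
Set
\[
 \mu=M^{-2+4\nu},\qquad \ell=M^{-1+6\nu}.
\]
Let $\psi\ge0$ be smooth, supported in the unit ball, with $\int\psi=1$. Put $\psi_\ell=\ell^{-d}\psi(\cdot/\ell)$ and $a_\ell=\psi_\ell*a$. For $0\le r\le\mu$ define
\[
 \Phi_r(s)=\la a_\ell(s)S(r)w(s),S(r)v(s)\ra .
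\]
Then
\begin{align*}
 \Phi(s+r)-\Phi_r(s)={}&\la(a(s+r)-a_\ell(s))w(s+r),v(s+r)\ra\\
 &+\la a_\ell(s)(w(s+r)-S(r)w(s)),v(s+r)\ra\\
 &+\la a_\ell(s)S(r)w(s),v(s+r)-S(r)v(s)\ra .
\end{align*}
Apply the second bound in \eqref{a2} to the first line. To the other two lines, apply the first bound in \eqref{a2} and the definition of $\X$. By translation invariance we obtain
\[
 \int|\Phi(s+r)-\Phi_r(s)|\,ds\le C(\varpi(\mu)+\ell)N^{-c_0}\le CM^{-1-3\nu}.
\]
Consequently, up to an error $O(K_kM^{-3\nu}\log M)$, the integral in \eqref{goal} equals
\begin{equation}\label{frozen}
 \int ds\,\frac1\mu\int_0^\mu n(s+r)\Phi_r(s)\,dr=\iint\Lambda_{s,y}(w(s),v(s))\,dy\,ds,
\end{equation}
where
\[
 \Lambda_{s,y}(f,f')=\frac1\mu\int_0^\mu n(s+r)\big\la\psi_\ell(\cdot-y)\,a(s,y)S(r)f,S(r)f'\big\ra\,dr .
\]

{\it Step 4. The frozen form.}
Fubini's theorem gives
\[
 \int_0^\mu e^{i\omega r}n(s+r)\,dr=\frac1h\int_h^{2h}\int_{s+\rho}^{s+\rho+\mu}e^{i\omega(t-s-\rho)}\,dB^k_t\,d\rho .
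\]
By \eqref{K}, this is $O(K_k\mu^{1/2}\log M)$ for $|\omega|\le M^3$.

The constant map $a(s,y)$ has the form $f\mapsto\alpha_1f+\alpha_2\bar f$. In Fourier variables, the dependence on $r$ in $\Lambda_{s,y}$ is therefore through factors $e^{ir(|\xi'|^2\mp|\xi|^2)}$. Schur's test and $|\widehat{\psi_\ell}|_{L^1}=C\ell^{-d}$ yield
\begin{equation}\label{schur}
 |\Lambda_{s,y}(f,f')|\le CK_k\mu^{-1/2}\log M\,|a(s,y)|\,\ell^{-d}|f|_2|f'|_2
\end{equation}
whenever $\hat f,\hat f'$ are supported in $|\xi|\le4N$.

We now localize this bound. Put $\pi_\ell(x)=\ell^{-d}\la x/\ell\ra^{-d-1}$ and $|f|_y^2=\int\pi_\ell(x-y)|f(x)|^2dx$. Let $\Pi$ be a smooth multiplier at scale $N$, equal to $1$ for $|\xi|\le2N$ and supported in $|\xi|\le4N$. Let $Q$ be the ball with centre $y$ and radius $2\ell$. For $f=w(s)$ or $f=v(s)$, write
\[
 f=\Pi(1_Qf)+\Pi(1_{Q^c}f).
\]
The first piece satisfies $\ell^{-d/2}|\Pi(1_Qf)|_2\le C|f|_y$.

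For the second piece, note that $\ell\ge M^\nu\mu N$ and $N\ell\ge M^{5\nu}$. By non-stationary phase, for $0\le r\le\mu$ and $|x|\ge\ell$, the kernel of $S(r)\Pi$ is bounded by $C_jN^d(N|x|)^{-j}$ for every $j$. It is thus bounded by $CM^{-2}\pi_\ell(x)$ there. Hence
\[
 |S(r)\Pi(1_{Q^c}f)|\le CM^{-2}|f|_y\quad\text{on the support of }\psi_\ell(\cdot-y).
\]
Use \eqref{schur} when both pieces are of the first kind, and the bound on $|n|$ otherwise. This gives
\[
 |\Lambda_{s,y}(w(s),v(s))|\le CK_k\mu^{-1/2}\log M\,|a(s,y)|\big(|w(s)|_y^2+|v(s)|_y^2\big).
\]
We integrate in $(s,y)$ and apply \eqref{a1} to the spatial translates of $w$ and $v$. It follows that \eqref{frozen} is bounded by
\[
 CK_k\mu^{-1/2}N^{-1+\ve}\log M\le CK_kM^{-3\nu/4}\log M .
\]
This proves \eqref{goal}. \hfill$\square$

\section{Proof of the main results}

We first construct the integral. Let $(U,U')\in\D^1$ and $(w,w')\in\D^0$. Put $a_k=\A_k(x,U)$ and $a'_{kl}=D_Z\A_k(x,U)U'_l$. For dyadic $h\le1$ define
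\[
 y^h(t)=\frac1h\int_{t_0}^tS(t-r)\Big(a_kw\,B^k_{r,r+h}+(a'_{kl}w+a_kw'_l)\BB^{lk}_{r,r+h}\Big)dr .
\]
The integrand has finite norm $\|\cdot\|_*$, so $y^h\in C(J;L^2)$.

\begin{proposition}\label{prop:int}
There are $\gamma,\gamma'>0$, depending only on $d,\kappa,\vartheta$, such that $y^h$ converges in $C(J;L^2)$ to a function $y$, and
\begin{align}
 \|(y,(a_kw)_k)\|_{\D^0}&\le CT^\gamma\|(w,w')\|_{\D^0},\label{int1}\\
 h^{-\gamma/2}\|y-y^h\|_{L^\infty L^2}+\|y\|_{L^\infty H^{\gamma'}}&\le C\|(w,w')\|_{\D^0}.\label{int2}
\end{align}
The constant depends only on $K$, $\|(U,U')\|_{\D^1}$ and the data in (A0)--(A2).
\end{proposition}

{\bf Proof.}
Normalize $\|(w,w')\|_{\D^0}=1$. Only finitely many exponents $c$ occur below, and none depends on $\gamma$. We take them all equal, with $c\le\min\{\eta,\sigma/2\}$, and set $\gamma=c/3$. Write $L_h=\log(e^2/h)$.

Let $\Gamma_k(r)=S(-r)a_kw(r)$. By \eqref{a3}, $\Gamma_k$ is bounded in $H^\sigma(\R;L^2)$. It is therefore bounded in $L^{q_0}L^2$, where $\frac1{q_0}=\frac12-\sigma$. In particular,
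\begin{equation}\label{small}
 \|\Gamma_k\|_{L^2(E;L^2)}\le C|E|^\sigma\quad\text{for measurable }E\subset\R .
\end{equation}

{\it Step 1. Comparison of two scales.}
For integrable scalar functions $Y_k,Y'_{kl}$ supported in $J$, set
\[
 \Sigma_h(Y,Y')=\frac1h\int\big(Y_kB^k_{r,r+h}+Y'_{kl}\BB^{lk}_{r,r+h}\big)dr .
\]
By \eqref{chen} and a change of variables,
\begin{equation}\label{tele}
 \Sigma_h-\Sigma_{2h}=\frac1{2h}\int\Big(\big(\delta_hY_k-Y'_{kl}B^l_{r,r+h}\big)B^k_{r+h,r+2h}+\delta_hY'_{kl}\,\BB^{lk}_{r+h,r+2h}\Big)dr .
\end{equation}
Let $v=\sum_I1_IS(t)\phi_I$ be an $H$-atom. Let $\bar\Gamma_k=\sum_I1_I\bar\Gamma_{k,I}$ be a step function with values in $L^2$. Take
\[
 Y_k=\la a_kw,v\ra-\sum_I1_I\la\bar\Gamma_{k,I},\phi_I\ra,\qquad Y'_{kl}=\la a'_{kl}w+a_kw'_l,v\ra .
\]
Let $\partial_h$ be the set of points of the intervals $I$ that lie within $h$ of an endpoint of their own interval. We claim that, for $h\le\frac12$,
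\begin{equation}\label{claim}
 |\Sigma_h-\Sigma_{2h}|\le CL_h^2\Big(h^c+h^\gamma H^\eta+\sup_k\|\Gamma_k-\bar\Gamma_k\|_{L^2(\partial_h;L^2)}\Big).
\end{equation}
Apply \eqref{tele} to $(1_IY,1_IY')$ and sum over $I$. Every term carries a factor $K_k$, $K_kK_l$ or $K_{lk}$, so it suffices to give bounds which are uniform in $k,l$.

Consider first the times $r$ for which exactly one of $r$ and $r+h$ lies in $I$. They contribute at most
\[
 Ch^{-1/2}L_h\sup_k\int_{\partial_h}|Y_k|+CL_h^2\sup_{k,l}\int_{\partial_h}|Y'_{kl}| .
\]
The first integral is at most $(2h)^{1/2}\|\Gamma_k-\bar\Gamma_k\|_{L^2(\partial_h;L^2)}$. The second is $O(h^\eta)$ by \eqref{atom}, because $1_{\partial_h}v$ is a sum of two $h$-atoms.

Now let $E_h$ be the set of $r$ such that $r$ and $r+h$ lie in the same interval. On $E_h$ we have $v(r+h)=S(h)v(r)$, and the step function drops out of $\delta_hY_k$. We omit the index $k$ and write $w^+=w(\cdot+h)$, $v^+=S(h)v$ and $B^l=B^l_{r,r+h}$. Then, on $E_h$,
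\begin{align}
 \delta_hY-Y'_lB^l={}&\la\rho_hw^+,v^+\ra+\la aS(h)R^w_h,v^+\ra\label{t1}\\
 &+B^l\big(\la a'_lw^+,v^+\ra-\la a'_lw,v\ra\big)\label{t2}\\
 &+B^l\big(\la a(S(h)-1)w'_l,v^+\ra+\la aw'_l,(S(h)-1)v\ra\big)\label{t3}\\
 &+\la aS(h)w,S(h)v\ra-\la aw,v\ra .\label{t4}
\end{align}
By Lemma \ref{lem:control} and \eqref{atom}, the $L^1_r$ norm of \eqref{t1} is at most
\[
 [\rho_h]\,\|w\|_b\|v\|_b+\|R^w_h\|\,\big[|a|^2\big]^{1/2}\|v\|_b\le Ch^{\frac12+\gamma}H^\eta .
\]
The brackets in \eqref{t2} and \eqref{t3} are $O(h^c)$ in $L^1_r$. This follows from \eqref{G3}, the bound $|a|^2+|a'_l|\le Cgm$, and $\|(S(h)-1)w'_l\|\le Ch^{\sigma/2}$. The contribution of \eqref{t4} to \eqref{tele} is $O(h^c)$, by Proposition \ref{prop:osc} applied to $w$ and the atom $1_{E_h}v$.

Finally, on $E_h$ the increment $\delta_hY'_l$ is the sum of the bracket in \eqref{t2} and
\[
 \la\delta_ha'_l\,w^+,v^+\ra+\la\delta_ha\,w'_l(\cdot+h),v^+\ra+\la a\,\delta_hw'_l,v^+\ra+\la aw'_l,(S(h)-1)v\ra .
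\]
These four terms are $O(h^c)$ in $L^1_r$, by Lemma \ref{lem:control}, \eqref{a3}, the bound $\|\delta_hw'_l\|\le Ch^\sigma$, and \eqref{G3}, respectively. This proves \eqref{claim}.

\smallskip
{\it Step 2. Convergence and smoothing.}
Take the single interval $I=[t_0,t]$ and $\bar\Gamma=0$. Then $\Sigma_h=\la y^h(t),S(t)\phi_I\ra$. By \eqref{small} and \eqref{claim},
\[
 |y^h(t)-y^{2h}(t)|_2\le CL_h^2h^\gamma .
\]
This gives the convergence and the first bound in \eqref{int2}. Testing against atoms of frequency $N$ and using \eqref{G2}, we get $|P_Ny^h(t)|_2\le Ch^{-1}N^{-c}$. Thus $|P_Ny(t)|_2\le C(h^{\gamma/2}+h^{-1}N^{-c})$. Choosing $h$ comparable to $N^{-c/2}$ gives the second bound in \eqref{int2}.

\smallskip
{\it Step 3. The remainder.}
Let all the intervals $I$ have length $H$, and let $\bar\Gamma_{k,I}$ be the mean of $\Gamma_k$ over $I$. The $H^\sigma$ bound gives
\[
 \|\Gamma_k-\bar\Gamma_k\|_{L^2(\cup I;L^2)}\le CH^\sigma .
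\]
Moreover, $|\partial_h|\le2h/H$, and $\bar\Gamma_k$ is also bounded in $L^{q_0}L^2$. So the last term in \eqref{claim} is at most $C\min\{H^\sigma,(h/H)^\sigma\}\le Ch^{\sigma/2}$.

For the dyadic number $h_0\in(H/2,H]$, a direct estimate gives
\[
 |\Sigma_{h_0}|\le C(L_HH^\sigma+L_H^2H^\eta).
\]
Summing \eqref{claim} over $h<h_0$, we find $|\lim_{h\to0}\Sigma_h|\le CH^{2\gamma}$. Write $\tilde y(I)$ and $B^k(I)$ for the increments of $S(-t)y(t)$ and $B^k$ over $I$. The limit equals $\sum_I\la\tilde y(I)-\bar\Gamma_{k,I}B^k(I),\phi_I\ra$. Hence
\begin{equation}\label{sumI}
 \sum_I\big|\tilde y(I)-\bar\Gamma_{k,I}B^k(I)\big|_2^2\le CH^{4\gamma}.
\end{equation}

We apply \eqref{avg}, and then replace the mean of $\Gamma_k$ over $[t,t+H]$ by $\Gamma_k(t)$. The replacement costs $C\varpi(H)H^\sigma$ in $L^2$. We obtain
\[
 \|R^y_H\|\le CH^{\frac12+2\gamma}\le CT^\gamma H^{\frac12+\gamma}.
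\]
For the single interval $I=[t_0,t]$, \eqref{sumI} and \eqref{small} give $|y(t)|_2\le CT^{2\gamma}$. Lastly, by \eqref{small} and \eqref{a3},
\[
 \|a_kw\|_{H^\sigma}\le\|a_kw\|^{1/2}\|a_kw\|_{H^{2\sigma}}^{1/2}\le CT^{\sigma/2}.
\]
This proves \eqref{int1}. \hfill$\square$

\bigskip
{\bf Proof of Theorem \ref{thm:det}.}

{\it Step 1. The fixed point.}
For $(u,u')\in\D^1(J)$ set
\[
 \mathcal T(u,u')=\Big(S(\cdot-t_0)u_0+\mathcal JF(x,u)+\mathcal I(u,u'),\ (G_k(x,u))_k\Big).
\]
Each expression in the table has the form $a_kw$, with $a_k=\A_k(x,U)$ as in \eqref{A}.
\[
\begin{array}{c|c|c|c}
 \text{expression}&U&w&\alpha\\ \hline
 G_k(x,u)&(0,u)&u&0\\
 (\partial_{x_j}G_k)(x,u)&(0,u)&u&\partial_x^\alpha=\partial_{x_j}\\
 D_zG_k(x,u)\partial_ju&(u,u)&\partial_ju&0\\
 G_k(x,u)-G_k(x,\tilde u)&(\tilde u,u)&u-\tilde u&0
\end{array}
\]
By the chain rule, the second order terms $a'_{kl}w+a_kw'_l$ also match. The first row gives the integrand in \eqref{I}. The sum of the next two rows gives its $x_j$-derivative. The last row gives the difference of two such integrands.

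Proposition \ref{prop:int} therefore shows that \eqref{I} exists in $C(J;H^1)$ and is bounded in $L^\infty H^{1+\gamma'}$. By (A1), there are weights $g$ with
\[
 |F(x,u)|+|\nabla(F(x,u))|\le Cg(|u|+|\nabla u|),\qquad |F(x,u)-F(x,\tilde u)|\le Cg|u-\tilde u| .
\]
Combining \eqref{duh} and \eqref{int1}, we get on the ball of radius $R'$ in $\D^1$
\begin{align*}
 \|\mathcal T(u,u')\|_{\D^1}&\le C(d)|u_0|_{H^1}+C(K,R')T^\gamma,\\
 \|\mathcal T(u,u')-\mathcal T(\tilde u,\tilde u')\|_{\D^0}&\le C(K,R')T^\gamma\|(u,u')-(\tilde u,\tilde u')\|_{\D^0}.
\end{align*}
This ball is closed in $\D^0$, by weak lower semicontinuity of the norms. Take $R'=2C(d)R$ and $T=T(K,R)$ small. Then $\mathcal T$ is a contraction of the ball with constant $\frac12$. Its fixed point is a pathwise solution, and $(iii)$ follows.

Since $\sigma<\frac12$, multiplication by the indicator of a time interval is bounded on $H^\sigma(\R^{1+d})$, uniformly in the interval. So the restriction of a solution to a subinterval is a solution, with uniformly bounded $\D^1$ norm. The contraction estimate on short intervals now gives uniqueness. Statement $(i)$ and the composition rule in $(ii)$ follow by continuation.

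\smallskip
{\it Step 2. Continuity in $L^2$.}
Let $u_{0,n}\to u_0$ in $H^1$ and $\bB_n\to\bB$. We work on a common interval $J$ given by Step 1. Start the Picard iteration from $(S(\cdot-t_0)u_{0,n},0)$. The iterates are uniformly bounded in their respective spaces $\D^1$, and they converge geometrically in $\D^0$, uniformly in $n$.

We claim that each iterate $(u_n,u'_n)$ converges to the corresponding iterate $(u,u')$ for $(u_0,\bB)$, in the sense that
\[
 \|u_n-u\|_{L^\infty L^2}+\sup_l\|u'_{n,l}-u'_l\|\to0 .
\]
Assume this for one iterate. Then $\|u_n-u\|_b\to0$ by \eqref{interp}. Hence $G_k(x,u_n)\to G_k(x,u)$ in $L^2(\R^{1+d})$, uniformly in $k$, and $\|F(x,u_n)-F(x,u)\|_*\to0$. With $\bar U=(u_n,u)$ we also have
\[
 |D_zG_k(x,u_n)u'_{n,l}-D_zG_k(x,u)u'_l|\le C\la\bar U\ra^\kappa|u'_{n,l}-u'_l|+C\la\bar U\ra^{\kappa-1}|u'_l||u_n-u| .
\]
The right side tends to zero in $\|\cdot\|_*$, uniformly in $l$. So for fixed $h$, the regularized integrals in \eqref{I} converge in $C(J;L^2)$. By \eqref{int2}, the same holds for their limits. This proves the claim for the next iterate.

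Consequently the solutions, which we now call $u_n$ and $u$, converge in $C(J;L^2)$.

\smallskip
{\it Step 3. Continuity in $H^1$.}
Let $y_n,y$ be the noise terms of $u_n,u$. By Step 2 and the equation, $y_n\to y$ in $C(J;L^2)$. These functions are bounded in $L^\infty H^{1+\gamma'}$ and in $\X^1$. Therefore $y_n\to y$ in $C(J;H^1)$, and $\|\nabla(y_n-y)\|_b\to0$ by \eqref{interp}.

Write $|D_zF(x,u_n)-D_zF(x,u)|=Cg_n\chi_n$, where $g_n=\la(u_n,u)\ra^{2\kappa}$ and $0\le\chi_n\le1$. Since $D_zF$ is continuous, dominated convergence along subsequences gives $\|\chi_n\nabla u\|\to0$. By \eqref{holder} and (A1),
\[
 \|\nabla(F(x,u_n)-F(x,u))\|_*\le C\|\nabla(u_n-u)\|_b+o(1).
\]
The equation and \eqref{duh} then give
\[
 \|\nabla(u_n-u)\|_b\le CT^\gamma\|\nabla(u_n-u)\|_b+o(1).
\]
After decreasing $T(K,R)$, we conclude that the left side tends to zero. By \eqref{duh} again, $u_n\to u$ in $C(J;H^1)$.

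Any compact subinterval of $[s,\tau(s,u_0))$ is covered by finitely many such intervals $J$. This proves the last assertion of the theorem. If $s_n\to s$, then the drivers shifted by $s_n$ converge to the driver shifted by $s$, by dominated convergence in $k,l$. So the last assertion also implies the continuity statements in $(ii)$. \hfill$\square$

\bigskip
{\bf Proof of Theorem \ref{thm:main}.}
Statements $(i)$--$(iii)$ follow from Theorem \ref{thm:det} and Lemma \ref{lem:BM}. It remains to identify the flow with the It\^o solution. We may take $s=0$. Write $u=\varphi_{0,\cdot}(u_0)$ and $\tau=\tau(0,u_0)$.

\smallskip
{\it The flow solves the It\^o equation.}
For every $\ve>0$, the event $\{\tau>t\}$ and the value of $u(t)$ on it depend only on $u_0$ and on the driver stopped at time $t+\ve$. By Theorem \ref{thm:det}, this dependence is continuous on the sets where $K$ is bounded, hence measurable. The filtration is right continuous, so $\tau$ is a stopping time and $u$ is adapted.

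Let $\tau_n=n\wedge\inf\{t:|u(t)|_{H^1}\ge n\}$. Fix $t>0$ and a Schwartz function $\phi$. By Sobolev's embedding, the adapted processes
\begin{align*}
 Y_k(r)&=1_{0\le r<t\wedge\tau_n}\la G_k(x,u),S(r)\phi\ra,\\
 Y'_{kl}(r)&=1_{0\le r<t\wedge\tau_n}\la D_zG_k(x,u)G_l(x,u),S(r)\phi\ra
\end{align*}
are uniformly bounded. The stochastic Fubini theorem gives
\[
 \frac1h\int Y_kB^k_{r,r+h}\,dr=\int\Big(\frac1h\int_{r-h}^rY_k\Big)dB^k_r\longrightarrow\int Y_k\,dB^k\quad\text{in }L^2(\Omega).
\]
The variables $Y'_{kl}(r)\BB^{lk}_{r,r+h}$ are $O(|\lambda_k\lambda_l|h)$ in $L^2(\Omega)$, and they are orthogonal at times more than $h$ apart. So the second order term in \eqref{I} is $O(h^{1/2})$ in $L^2(\Omega)$. Thus \eqref{I} is the It\^o integral, and $u$ is a mild It\^o solution on $[0,\tau)$.

\smallskip
{\it Uniqueness.}
Let $\tilde u$ be another local It\^o solution with continuous $H^1$ paths. Let $\rho$ be a stopping time before which both solutions exist and are bounded by $n$ in $H^1$. Put $J=[0,T]$ and
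\[
 w=1_{J\cap[0,\rho)}(u-\tilde u),\qquad g=\la1_{[0,\rho)}(u,\tilde u)\ra^{2\kappa},\qquad Q=\E\iint g|w|^2 .
\]
By Sobolev's embedding, $Q<\infty$.

Let $y$, defined on $J$, be the sum of the two Duhamel integrals for $u-\tilde u$, with the integrands set to zero after $\rho$. Then $|w|\le|y|$. As before, let $\tilde y(I)$ be the increment of $S(-t)y(t)$ over $I$. By \eqref{duh0} and It\^o's isometry, $\E\sum_I|\tilde y(I)|_2^2\le CQ$ for every deterministic family of non-overlapping intervals. Averaging as in \eqref{avg}, we get
\[
 \E\|y\|^2\le CTQ,\qquad \E\|S(-h)y(\cdot+h)-y\|^2\le C\min\{h,T\}Q\quad\text{for all }h>0.
\]
Hence $\E\|y\|_b^2\le CT^{1-2b}Q$. Since $[g]\le C$, it follows that $Q\le CT^{1-2b}Q$. So $Q=0$ for a small $T$ depending only on $n$, and we iterate in time.

The two solutions therefore agree as long as both exist. By the blow-up statement in $(i)$, $\tilde u$ cannot exist beyond $\tau$. \hfill$\square$

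\section{Applications}

\subsection{Wong--Zakai approximation}

Let $B^{(n)}$ be the piecewise linear interpolation of $B$ on the grid $2^{-n}\mathbb N$, and consider
\begin{equation}\label{wz}
 \partial_tu_n=i\Delta u_n+F(x,u_n)+G_k(x,u_n)\dot B^{(n),k},\qquad u_n(0)=u_{0,n}.
\end{equation}
Let $\varphi^\circ$ and $\tau^\circ$ be the flow and the lifespan of the Stratonovich equation, that is, of \eqref{eq} with drift $F+\frac12\sum_k\lambda_k^2D_zG_k\,G_k$. For linear noise and a fixed datum, a Wong--Zakai theorem for the mass-critical equation was proved in \cite{FX21}.

\begin{theorem}\label{thm:wz}
Assume (A0)--(A2). The following holds almost surely, for all $u_0\in H^1$, all $t<\tau^\circ(0,u_0)$ and all sequences $u_{0,n}\to u_0$ in $H^1$. For large $n$ the solution of \eqref{wz} exists on $[0,t]$, and $u_n\to\varphi^\circ_{0,\cdot}(u_0)$ in $C([0,t];H^1)$.
\end{theorem}

{\bf Proof.}
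Let $\bB^\circ$ be the driver obtained by adding $\frac12\lambda_k^2(t-s)$ to $\BB^{kk}_{s,t}$. By \eqref{I}, its flow is $\varphi^\circ$. Let $\bB_n$ be $B^{(n)}$ together with its Riemann--Stieltjes iterated integrals. For this driver the second order term in \eqref{I} tends to zero. So its pathwise solutions are the usual mild solutions of \eqref{wz}, which are unique in $C([0,t];H^1)$ by the argument of Section 5. By Theorem \ref{thm:det}, it suffices to prove that $\bB_n\to\bB^\circ$ almost surely.

Let $\mathcal G_n$ be generated by the values of $B$ on the grid. Then $B^{(n)}=\E[B|\mathcal G_n]$, and $\BB^{lk}_n=\E[\BB^{\circ,lk}|\mathcal G_n]$ for $l\ne k$; see \cite[Chapter 3]{FH20}. On the diagonal, both iterated integrals are half the square of the increment. Jensen's inequality gives
\[
 K_k(\bB_n)\le\E[K_k(\bB^\circ)|\mathcal G_n],\qquad K_{lk}(\bB_n)\le\E[K_{lk}(\bB^\circ)|\mathcal G_n].
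\]
By Lemma \ref{lem:BM} and martingale convergence, $K(\bB_n)$ is almost surely bounded, and the tails of the series defining it are small uniformly for large $n$. Each component converges at rational times, hence uniformly by equicontinuity. \hfill$\square$

\subsection{Global existence for generic data}

\begin{corollary}\label{cor:generic}
Assume (A0)--(A2), and suppose that the It\^o solution is almost surely global for each deterministic $u_0\in H^1$. Then, almost surely, $\{u_0:\tau(0,u_0)=\infty\}$ is a dense $G_\delta$ subset of $H^1$.
\end{corollary}

{\bf Proof.}
The sets $\{u_0:\tau(0,u_0)>n\}$ are open by Theorem \ref{thm:main}$(ii)$. Almost surely, they all contain a fixed countable dense set. \hfill$\square$

\medskip
By \cite[Theorem 1.1]{SW26}, solutions of \eqref{model} are almost surely global when $p,q<1+4/d$. So the corollary applies to Example \ref{ex} with $d=1$, $p<5$ and $3<q<5$.

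\subsection{Absence of a flow on the circle}

On $\R$, Theorem \ref{thm:main} applies to
\begin{equation}\label{circle}
 du=i\partial_x^2u\,dt+i|u|^2u\circ d\beta .
\end{equation}
We now consider this equation on $\mathbb T=\R/2\pi\mathbb Z$, with normalized measure. Since $H^1(\mathbb T)$ is an algebra, it is locally well-posed there in the It\^o sense. The datum $u_0\equiv1$ gives the global solution $e^{i\beta}$.

\begin{theorem}
For each $t>0$ there is a deterministic sequence $u_{0,n}\to1$ in $H^1(\mathbb T)$ with the following property. Almost surely, the It\^o solutions $u_n$ of \eqref{circle} exist on $[0,t]$ for all large $n$, and
\[
 \limsup_{n\to\infty}|u_n(t)|_{H^1}=\infty .
\]
In particular, no version of the solution map is continuous, or even locally bounded, at $u_0\equiv1$.
\end{theorem}

{\bf Proof.}
For $\ve\in(0,1)$, let $u^N$ be the solution with datum $1+\ve\sqrt2N^{-1}\sin Nx$. Here $N$ is any positive integer. Write $F=-\frac12|u|^4u$ and $G=i|u|^2u$. Then $\partial_xu^N$ solves
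\[
 dw=\big(i\partial_x^2w+DF(u^N)w\big)dt+DG(u^N)w\,d\beta .
\]
If $u^N$ is replaced by $e^{i\beta}$ in the coefficients, the solution becomes
\[
 w^N=\ve\sqrt2\,e^{i\beta}(X_N+iY_N)\cos Nx,
\]
where $X_N(0)=1$, $Y_N(0)=0$ and
\[
 dX_N=N^2Y_N\,dt,\qquad dY_N=-N^2X_N\,dt+2X_N\,d\beta .
\]
Write $X_N+iY_N=r_Ne^{i\phi_N}$. By It\^o's formula, $\E\sup_{[0,t]}r_N^2\le C$ uniformly in $N$, and
\[
 d\log r_N=\sin2\phi_N\,d\beta+O(1)\,dt,\qquad d\phi_N=-N^2dt+2\cos^2\phi_N\,d\beta+O(1)\,dt .
\]

Applying It\^o's formula to $e^{2i(\phi_N\pm\phi_{N'})}$, we see that the time integrals of these processes are $O(|N^2\pm N'^2|^{-1})$ in $L^2(\Omega)$, whenever $N^2\pm N'^2\ne0$. Fix $j$ and consider the martingales $\int\sin2\phi_N\,d\beta$ for $n<N\le n+j$. As $n\to\infty$, their matrix of brackets at any time $t'\le t$ tends to $\frac{t'}2$ times the identity. By the martingale central limit theorem, their values at time $t$ converge in law to $j$ independent centred Gaussian variables of variance $t/2$. Hence, for every $L$,
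\begin{equation}\label{max}
 \lim_{j\to\infty}\liminf_{n\to\infty}\mathbb P\Big(\max_{n<N\le n+j}r_N(t)>L\Big)=1 .
\end{equation}

We now compare with the nonlinear solution. For large $\Lambda$, let $\rho=t\wedge\inf\{r:|u^N(r)|_{H^1}\ge\Lambda\}$. Up to time $\rho$, the solution is bounded in $L^\infty$. The Burkholder--Davis--Gundy and Gronwall inequalities give
\[
 \E\sup_{[0,\rho]}|u^N-e^{i\beta}|_2^2\le C_\Lambda N^{-2}.
\]
Interpolating with the $H^1$ bound, we get $\E\sup_{[0,\rho]}|u^N-e^{i\beta}|_{L^\infty}^2\to0$. The same two inequalities then give $\E\sup_{[0,\rho]}|\partial_xu^N-w^N|_2^2\to0$.

In particular, $\limsup_N\mathbb P(\rho<t)\le C\Lambda^{-2}$. Letting $\Lambda\to\infty$, we conclude that $u^N$ exists on $[0,t]$ with probability tending to one, and that $|\partial_xu^N(t)|_2-\ve r_N(t)\to0$ in probability.

Take $\ve=1/m$ for an integer $m\ge2$. By \eqref{max}, there is a finite set of data within $2/m$ of $1$ in $H^1$ such that, with probability at least $1-2^{-m}$, all the corresponding solutions exist on $[0,t]$ and one of them has $H^1$ norm at least $m$ at time $t$. List these finite sets one after another and apply the Borel--Cantelli lemma. \hfill$\square$

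\section{Appendix}

\begin{lemma}\label{lem:BM}
For $B^k=\lambda_k\beta_k$ with its It\^o or Stratonovich iterated integrals, we have $\E K_k\le C|\lambda_k|$ and $\E K_{lk}\le C|\lambda_k\lambda_l|$, where $C$ depends only on $T_*$. In particular, $\E K<\infty$ under (A0).
\end{lemma}

{\bf Proof.}
By scaling, we may take $\lambda_k=\lambda_l=1$. We may also take $T_*$ to be an integer. The variable $Z(s,t,\omega)=\int_s^te^{i\omega r}d\beta_k$ is a centred Gaussian with $\E|Z|^2=t-s$.

For $n\ge1$, consider the triples $(s,t,\omega)$ in $2^{-10n}\mathbb Z^3$ with $0\le s<t\le T_*+2$ and $|\omega|\le2^n$. There are at most $C2^{31n}$ of them. By a union bound, there is an integrable random variable $A$ such that $|Z|\le An(t-s)^{1/2}$ at all these triples and for all $n$.

Given an arbitrary triple with $0<t-s\le1$, let $n$ be the least integer with $2^n\ge\frac{e^2}{t-s}+|\omega|$. Recall that
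\[
 Z=\big[e^{i\omega r}\beta_k(r)\big]_s^t-i\omega\int_s^te^{i\omega r}\beta_k(r)\,dr .
\]
Moving the triple to the nearest grid point therefore changes $Z$ by at most $C2^{-n}\|\beta_k\|_{C^{1/3}}$. Since $2^{-n}\le(t-s)^{1/2}$, this proves the bound on $K_k$.

The variables $\BB^{lk}_{s,t}/(t-s)$ have uniform exponential tails, and $\sup|\BB^{lk}_{s,t}|/(t-s)^{2/3}$ is integrable \cite[Chapter 3]{FH20}. The same union bound gives $|\BB^{lk}_{s,t}|\le An(t-s)$ on the $n$-th grid. By \eqref{chen}, moving to the nearest grid point costs at most $A2^{-n}\le A(t-s)$, after enlarging the integrable variable $A$. This proves the bound on $K_{lk}$. \hfill$\square$

\begin{thebibliography}{99}\small

\bibitem{A98} L. Arnold, {\it Random Dynamical Systems}, Springer, 1998.

\bibitem{BRZ14} V. Barbu, M. R\"ockner, D. Zhang, Stochastic nonlinear Schr\"odinger equations with linear multiplicative noise: rescaling approach, {\it J. Nonlinear Sci.} 24 (2014).

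\bibitem{BRZ16} V. Barbu, M. R\"ockner, D. Zhang, Stochastic nonlinear Schr\"odinger equations, {\it Nonlinear Anal.} 136 (2016).

\bibitem{BD99} A. de Bouard, A. Debussche, A stochastic nonlinear Schr\"odinger equation with multiplicative noise, {\it Comm. Math. Phys.} 205 (1999).

\bibitem{BD03} A. de Bouard, A. Debussche, The stochastic nonlinear Schr\"odinger equation in $H^1$, {\it Stochastic Anal. Appl.} 21 (2003).

\bibitem{B98} J. Bourgain, Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity, {\it Int. Math. Res. Not.} (1998).

\bibitem{BM14} Z. Brze\'zniak, A. Millet, On the stochastic Strichartz estimates and the stochastic nonlinear Schr\"odinger equation on a compact Riemannian manifold, {\it Potential Anal.} 41 (2014).

\bibitem{CGLLO26} A. Chapouto, M. Gubinelli, G. Li, J. Li, T. Oh, Nonlinear PDEs with modulated dispersion III: multiplicative noises, arXiv:2607.08385.

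\bibitem{CLO26} A. Chapouto, J. Li, T. Oh, Fourier restriction norm method adapted to controlled paths: stochastic wave equations, arXiv:2607.07618.

\bibitem{FX21} C. Fan, W. Xu, A Wong--Zakai theorem for the stochastic mass-critical nonlinear Schr\"odinger equation, {\it SIAM J. Math. Anal.} 53 (2021).

\bibitem{F95} F. Flandoli, {\it Regularity Theory and Stochastic Flows for Parabolic SPDEs}, Gordon and Breach, 1995.

\bibitem{FH20} P. Friz, M. Hairer, {\it A Course on Rough Paths}, 2nd ed., Springer, 2020.

\bibitem{FS22} P. Friz, B. Seeger, Besov rough path analysis, arXiv:2105.05978.

\bibitem{GORT21} A. Gomes, A. Ohashi, F. Russo, A. Teixeira, Rough paths and regularization, {\it J. Stoch. Anal.} 2 (2021).

\bibitem{G04} M. Gubinelli, Controlling rough paths, {\it J. Funct. Anal.} 216 (2004).

\bibitem{GT10} M. Gubinelli, S. Tindel, Rough evolution equations, {\it Ann. Probab.} 38 (2010).

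\bibitem{HN22} A. Hocquet, A. Neam\c{t}u, Quasilinear rough evolution equations, arXiv:2207.04787.

\bibitem{H18} F. Hornung, The nonlinear stochastic Schr\"odinger equation via stochastic Strichartz estimates, {\it J. Evol. Equ.} 18 (2018).

\bibitem{K87} T. Kato, On nonlinear Schr\"odinger equations, {\it Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 46 (1987).

\bibitem{KPV91} C. Kenig, G. Ponce, L. Vega, Oscillatory integrals and regularity of dispersive equations, {\it Indiana Univ. Math. J.} 40 (1991).

\bibitem{KV13} R. Killip, M. Vi\c{s}an, Nonlinear Schr\"odinger equations at critical regularity, in {\it Evolution Equations}, Clay Math. Proc. 17, AMS, 2013.

\bibitem{KT05} H. Koch, D. Tataru, Dispersive estimates for principally normal pseudodifferential operators, {\it Comm. Pure Appl. Math.} 58 (2005).

\bibitem{LS11} X.-M. Li, M. Scheutzow, Lack of strong completeness for stochastic flows, {\it Ann. Probab.} 39 (2011).

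\bibitem{MZZ08} S.-E. A. Mohammed, T. Zhang, H. Zhao, The stable manifold theorem for semilinear stochastic evolution equations and stochastic partial differential equations, {\it Mem. Amer. Math. Soc.} 196 (2008).

\bibitem{RV93} F. Russo, P. Vallois, Forward, backward and symmetric stochastic integration, {\it Probab. Theory Related Fields} 97 (1993).

\bibitem{SW26} M. Sauerbrey, J. van Winden, The Schr\"odinger equation with fluctuating nonlinearity in the energy space, arXiv:2609.10417.

\bibitem{T06} T. Tao, {\it Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS 106, AMS, 2006.

\bibitem{Z22} D. Zhang, Strichartz and local smoothing estimates for stochastic dispersive equations with linear multiplicative noise, {\it SIAM J. Math. Anal.} 54 (2022).

\end{thebibliography}

\end{document}
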